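\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\false}{\texttt{false}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Computing the endomorphism ring of an elliptic curve\\ over a number field in almost linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

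\begin{abstract}
We give a deterministic quasilinear time algorithm that recognizes Hilbert class polynomials and finds their discriminants. We then give a deterministic algorithm that computes the geometric endomorphism ring of an elliptic curve over any number field, from a Weierstrass equation, in almost linear time. In general this is faster than writing down the minimal polynomial of the $j$-invariant. No unproved hypothesis is used, for correctness or for the running times. We also determine the bit length of a Hilbert class polynomial, in terms of its degree and height, up to a constant factor.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $F$. Its geometric endomorphism ring $\End(E)$ is either $\Z$ or an imaginary quadratic order, which is determined by its discriminant $D$. The second case, that of \emph{complex multiplication} (CM), occurs exactly when $j(E)$ is a root of the \emph{Hilbert class polynomial} (HCP) $H_D$. This is a monic irreducible integer polynomial whose degree is the class number $h(D)$. The cost of telling the two cases apart depends on how the input is given, and we consider two versions of the question.

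\medskip
\noindent\textbf{Problem 1:} Given $H\in\Z[X]$, find the discriminant $D$ with $H=H_D$, or report that there is none.

\smallskip
\noindent\textbf{Problem 2:} Given a defining polynomial for $F$ and a Weierstrass equation for $E/F$, compute $\End(E)$.
\medskip

Let $h$ be the degree of $H$ and $|H|$ the logarithm of its largest coefficient in absolute value (taken to be at least $1$). Cremona and Sutherland \cite{CS} gave two algorithms for monic irreducible $H$. The first is deterministic and takes $(h^2|H|)^{1+o(1)}$ time. It does not find $D$, and its correctness depends on the generalized Riemann hypothesis (GRH). The second is a Las Vegas algorithm that finds $D$ in $h(h+|H|)^{1+o(1)}$ expected time, under the GRH and further heuristic assumptions. They left open whether an HCP can provably be recognized as quickly as it can be computed.

For Problem 1 we read a candidate for $D$ from the second coefficient of $H$ and check its class number before computing $H_D$. This short argument removes the hypotheses, the randomness and the irreducibility assumption. Time means bit operations on a random access machine, and $\tO(N)$ means $N(\log N)^{O(1)}$.

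\begin{theorem}\label{thm:poly}
Given any $H\in\Z[X]$ of degree $h\ge1$, Algorithm~\ref{alg:one} returns $D$ if $H=H_D$, and returns \false{} if $H$ is not a Hilbert class polynomial. It is deterministic and runs in $\tO(h|H|)$ time.
\end{theorem}

Problem 2 is harder. If $F$ has degree $n$ and the integers in the input have $\tau$ bits, the input has $O(n\tau)$ bits, but the minimal polynomial of $j(E)$ can have about $n^2\tau$ bits; take $j(E)=2^\tau+2^{1/n}$, for example. A reduction to Problem 1, which is the route taken in \cite{CS}, therefore loses a factor of $n$. Our main result is that this loss can be avoided.

\begin{theorem}\label{thm:curve}
Let $F=\Q(\theta)$, where $\theta$ is a root of an irreducible $f\in\Z[x]$ of degree $n$. Let $E/F$ be given by a Weierstrass equation with coefficients $A_k(\theta)/B_k(\theta)$, where $A_k,B_k\in\Z[x]$ have degree less than $n$. Suppose that the coefficients of $f$, $A_k$ and $B_k$ have at most $\tau$ bits. Then Algorithm~\ref{alg:two} computes $\End(E)$. It is deterministic and runs in $(n\tau)^{1+o(1)}$ time.
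\end{theorem}

We do not assume that $f$ is monic or that $j(E)$ generates $F$, and we need no integral basis. The proof has two arithmetic steps. First, a lower bound for heights shows that $F$ can contain a root of $H_D$ only if $h(D)\le\tau(n\tau)^{o(1)}$, so that $H_D$ is affordable. Second, we prove or refute $H_D(j(E))=0$ using only $\tau(n\tau)^{o(1)}$ bits of each conjugate of $j(E)$, whereas Liouville's inequality would ask for about $h(D)\tau$. This is done by repeatedly halving a bound for the denominator of $j(E)$.

Finally, the bound of Theorem~\ref{thm:poly} is quasilinear in the actual length of $H_D$ only if many coefficients of $H_D$ are large. Cremona and Sutherland expected this but could not prove it, and Houben and Streng \cite[Remark 3.6]{HS} note that it seems hard even to show that many coefficients of a class polynomial are nonzero.

\begin{theorem}\label{thm:size}
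There is an absolute constant $c>0$ such that, as $D\to-\infty$, at least $c\,h(D)$ coefficients $a$ of $H_D$ satisfy $\log|a|=(1-o(1))|H_D|$. In particular, the total bit length of $H_D$ is $\asymp h(D)|H_D|$.
\end{theorem}

Section~\ref{sec:background} contains the arithmetic, Section~\ref{sec:old} reviews earlier algorithms, Section~\ref{sec:numerics} supplies the numerical routines we need, and Section~\ref{sec:new} presents the algorithms. Our results are asymptotic, and we have not implemented the algorithms.

\section{Theoretical background}\label{sec:background}

\subsection{Heights and presentations}

For a polynomial $P$, let $\|P\|$ be the sum of the absolute values of its coefficients and $M(P)\le\|P\|$ its Mahler measure. For a place $v$ of a number field $k$, we let $|\cdot|_v$ extend the usual absolute value of $\Q$, and we give $v$ the weight $[k_v:\Q_v]/[k:\Q]$ in all sums over places. The height $\hgt(\alpha)$ is the sum of $\log^+|\alpha|_v$ over all places. We write $\hgt=\hgt_\infty+\hgt_0$ for its archimedean and nonarchimedean parts.

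A \emph{presentation of size $(n,\tau)$} of an algebraic number $\alpha$ is a triple $(f,A,B)$ of integer polynomials such that $f$ is irreducible of degree $n$, we have $\alpha=A(\theta)/B(\theta)$ for a root $\theta$ of $f$, and
\[
\deg A,\ \deg B\le 60n,\qquad 2n,\ \|f\|,\ \|A\|,\ \|B\|\le 2^\tau .
\]
We write $\theta_1,\dots,\theta_n$ for the complex roots of $f$ and put $\alpha_i=A(\theta_i)/B(\theta_i)$. The standard height inequalities give
\begin{equation}\label{eq:heights}
n\hgt(\theta)\le\log M(f)\le\tau,\qquad \hgt(\alpha)\le\tau+60n\hgt(\theta)\le 61\tau .
\end{equation}
The formula $j=c_4^3/\Delta$ turns the input of Theorem~\ref{thm:curve} into a presentation of $j(E)$ of size $(n,O(\tau+\log n))$ in $\tO(n\tau)$ time. Here we clear denominators but do not reduce modulo $f$.

\subsection{Singular moduli}

We refer to \cite{Cox} for CM theory. The roots of $H_D$ are the numbers $j((-b+\sqrt D)/2a)$, where $(a,b,c)$ runs over the reduced primitive forms of discriminant $D$. These satisfy $-a<b\le a\le\sqrt{|D|/3}$, so $h(D)\le|D|$, and exactly one of them has $a=1$. By \cite[Lemma 1]{BMZ},
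\begin{equation}\label{eq:bmz}
\Bigl|\,\bigl|j\bigl((-b+\sqrt D)/2a\bigr)\bigr|-e^{\pi\sqrt{|D|}/a}\Bigr|\le 2079 .
\end{equation}

For real $t$, let $\mathcal D(t)$ consist of the negative discriminants $D$ such that either $|D|<100$, or $|D|$ is the nearest integer to a computed approximation of $(\log^+|t|/\pi)^2$ with error less than $1/4$. This set has bounded size.

\begin{lemma}\label{lem:dominant}
If $t$ is the coefficient of $X^{h(D)-1}$ in $H_D$, or is within $1$ of the largest modulus of a root of $H_D$, then $D\in\mathcal D(t)$.
\end{lemma}
\begin{proof}
Assume $|D|\ge100$ and put $x=\pi\sqrt{|D|}>31$. In both cases \eqref{eq:bmz} gives $\bigl||t|-e^x\bigr|\le2|D|e^{x/2}$. Hence $\bigl|\log|t|-x\bigr|\le x^2e^{-x/2}\le1/x$, and $\bigl|(\log|t|)^2-x^2\bigr|\le2+x^{-2}<\pi^2/4$.
\end{proof}

The next lemma is the complex analytic method analyzed by Enge \cite{Enge}, with a deterministic enumeration of forms.

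\begin{lemma}\label{lem:hcp}
We have $\log\|H_D\|=\tO(\sqrt{|D|})$. Deterministically, one can compute $h(D)$ in $\tO(\sqrt{|D|})$ time and $H_D$ in $\tO(h(D)\sqrt{|D|})$ time.
\end{lemma}
\begin{proof}
Let $Y=\sqrt{|D|/3}$, and let $r(m)$ be the number of square roots of $D$ modulo $m$. This function is multiplicative and $r(p^k)\le4p^{\lfloor k/2\rfloor}$, so
\[
\sum_{m\le4Y}r(m)/m\le\prod_{p\le4Y}\bigl(1+O(1/p)\bigr)=(\log|D|)^{O(1)}.
\]
There are thus $\tO(Y)$ pairs $(a,b)$ with $1\le a\le Y$, $|b|\le Y$ and $4a\mid b^2-D$. With \eqref{eq:bmz} we also get $\sum\log(1+|\beta|)=\tO(Y)$, summed over the roots $\beta$ of $H_D$. This bounds $\log\|H_D\|$.

Given a list of primes and a list of integers, one can find which primes divide which integers in time quasilinear in the total input length \cite{Bernstein}. Apply this to the primes up to $Y$ and the integers $(b^2-D)/4$ with $|b|\le Y$. Running through the divisors $a\le Y$ then lists the reduced primitive forms in $\tO(Y)$ time.

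The theta constants can be evaluated to $m$ bits in $\tO(m)$ time, uniformly on the fundamental domain \cite{Dupont,Kieffer}. So each root of $H_D$ can be found to $\tO(Y)$ bits in $\tO(Y)$ time. Multiply the linear factors in a product tree and round.
\end{proof}

\subsubsection*{Application to CM testing}
One coefficient of $H$, or the largest conjugate of $j(E)$, leaves boundedly many candidates for $D$. Their class numbers can be computed in time quasilinear in the logarithm of that number.

\subsection{The length of a Hilbert class polynomial}

Let $\mu_D$ be the uniform probability measure on the roots of $H_D$, and let $\mu$ be the image under $j$ of the hyperbolic probability measure on the fundamental domain. Duke's theorem \cite{Duke}, extended to all discriminants in \cite{CU}, says that $\mu_D\to\mu$ weakly as $D\to-\infty$. We also use Tur\'an's lemma (see \cite{Nazarov}): for an arc $I$ of a circle $|z|=r$ there is a constant $C_I>1$ such that every polynomial $Q$ with $s$ nonzero terms satisfies $\max_{|z|=r}|Q|\le C_I^s\max_I|Q|$.

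\begin{proof}[Proof of Theorem~\ref{thm:size}]
Put $h=h(D)$ and $\kappa(z,w)=\log\bigl(|z-w|/\max(1,|w|)\bigr)$, and consider the subharmonic functions
\[
u_D(z)=\int\kappa(z,w)\,d\mu_D(w)=\frac1h\log\frac{|H_D(z)|}{M(H_D)},\qquad u(z)=\int\kappa(z,w)\,d\mu(w).
\]
Integrating $\kappa$ against a test function of $z$ gives a bounded continuous function of $w$, so $u_D\to u$ as distributions.

The density of $\mu=\Delta u/2\pi$ is unbounded near $1728$, where $j$ ramifies, and bounded near $-1728$. Hence $u$ is not rotation invariant. Put $m(r)=\max_{|z|=r}u$. By upper semicontinuity there are $r,\eps>0$ and a closed arc $I$ of $|z|=r$ with $\max_Iu<m(r)-2\eps$.

Hartogs' lemma \cite[Theorem 4.1.9]{Hormander} gives $\limsup\max_Iu_D\le\max_Iu$. Averaging over small discs gives $\liminf\max_{|z|=r}u_D\ge u(z_0)$ for all $|z_0|<r$. Since $m$ is continuous, this lower limit is at least $m(r)$. So for large $|D|$,
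\[
\max_I|H_D|\le e^{-\eps h}\mathcal M,\qquad\text{where }\mathcal M=\max_{|z|=r}|H_D| .
\]

Let $Q$ be the sum of those terms $a_kX^k$ of $H_D$ with $|a_k|r^k\ge e^{-\eps h}\mathcal M$, and let $s$ be their number. On the circle we have $|H_D-Q|\le(h+1)e^{-\eps h}\mathcal M$. As $h\to\infty$, Tur\'an's lemma gives $1/2\le C_I^s(h+2)e^{-\eps h}$ for large $|D|$, whence $s\gg h$.

Cauchy's inequalities give $\log\mathcal M\ge|H_D|-O(h)$, so these $s$ coefficients satisfy $\log|a_k|\ge|H_D|-O(h)$. Finally, $|H_D|/h\ge\int\log^+|w|\,d\mu_D-o(1)$. This tends to infinity because $\int\log^+|w|\,d\mu=\infty$.
\end{proof}

\subsection{Fields that contain a singular modulus}

The following proposition is a relative Dobrowolski bound in the sense of Amoroso and Zannier \cite{AZ}; see also \cite{AD,AZ2}. We need it with polylogarithmic dependence on $D$, so we give a proof. It follows Dobrowolski's method \cite{Dobrowolski} in the determinant form of Cantor and Straus \cite{CantorStraus}. Put
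\[
T=T(n,D)=40+4\lceil\log_2(n|D|)\rceil,
\]
and let $\omega(D)$ be the number of primes dividing $D$.

\begin{proposition}\label{prop:height}
If $\theta$ has degree $n$ and $\Q(\theta)$ contains a root of $H_D$, then
\[
h(D)\le\max\bigl(2^{\omega(D)},\ 4T^8n\hgt(\theta)\bigr).
\]
\end{proposition}
\begin{proof}
Let $\beta$ be the root, $K=\Q(\sqrt D)$ and $L=K(\beta)$. The ring class field $L$ is abelian over $K$ and generalized dihedral over $\Q$, and it is unramified at the primes not dividing $D$. If $\hgt(\theta)=0$, then $\theta$ is zero or a root of unity and $L/\Q$ is abelian. The class group then has exponent at most $2$, and genus theory gives $h(D)\le2^{\omega(D)}$.

Assume $\hgt(\theta)>0$. Let $g$ be a minimal polynomial of $\theta$ over $L$, let $m\le n/h(D)$ be its degree, and let $S_0$ be its set of roots.

\emph{Choice of primes.} Call a prime $p$ good if $p\nmid2D$ and $\Q(\theta^{p^2})=\Q(\theta)$. If $\Q(\theta^q)\ne\Q(\theta)$ and $\gcd(a,q)=1$, then $\Q(\theta^{aq})\ne\Q(\theta^a)$, since otherwise $\Q(\theta^q)$ would contain $\theta^a$ and hence $\theta$. Each prime that fails the second condition therefore at least halves a degree, and there are at most $\log_2n$ of them. So at most $T$ primes are not good. Let $\mathcal P$ be the set of the first $T^2$ good primes. They are all less than $T^3$.

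\emph{Congruences.} For $p\in\mathcal P$, choose a prime $\p\mid p$ of $K$. Let $\sigma\in\Gal(L/K)$ be the Frobenius element of $\p$ or its square, chosen to act as the $p^2$-th power map modulo every prime of $L$ above $\p$. Put
\[
S_p=\{\gamma^{p^2}:(\sigma^{-1}g)(\gamma)=0\}.
\]
As $p$ is good, $S_p$ has $m$ elements. They have height $p^2\hgt(\theta)$, so $S_0$ and the $S_p$ are pairwise disjoint.

Scale $g$ to be primitive at every prime of $L$ above $p$. Then $g(X^{p^2})\equiv(\sigma^{-1}g)(X)^{p^2}$ modulo the primes above $\p$, which are unramified over $\Q$. Work in a number field containing $L$ and all the sets above. For a place $v\mid\p$ and $x\in S_p$ we obtain $|g(x)|_v\le p^{-1}\max(1,|x|_v)^m$. By Gauss's lemma this says that
\begin{equation}\label{eq:cong}
\prod_{y\in S_0}\delta_v(x,y)\le\frac1p,\qquad\text{where }\delta_v(x,y)=\frac{|x-y|_v}{\max(1,|x|_v)\max(1,|y|_v)} .
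\end{equation}

\emph{The determinant.} Give the points of $S_0$ multiplicity $t_x=T$ and the points of each $S_p$ multiplicity $t_x=1$. The total multiplicity is $N=m(T+T^2)\le2mT^2$. The determinant $V$ with columns $\bigl(\binom kr x^{k-r}\bigr)_{0\le k<N}$, for $0\le r<t_x$, equals $\pm\prod_{\{x,y\}}(x-y)^{t_xt_y}$, so it is nonzero.

Put $W_v=\prod_x\max(1,|x|_v)^{Nt_x}$. At archimedean places Hadamard's inequality gives $|V|_v\le N^{mT^2}W_v$. At finite places $\delta_v\le1$, so $|V|_v\le W_v$. For $v\mid\p$, the bound \eqref{eq:cong} improves this to $|V|_v\le p^{-mT}W_v$, and these places have total weight at least $1/2$. The product formula yields
\[
\frac T2\sum_{p\in\mathcal P}\log p-T^2\log N\le N\hgt(\theta)\Bigl(T+\sum_{p\in\mathcal P}p^2\Bigr)\le4mT^{10}\hgt(\theta).
\]
We have $\log N\le\log n+\log(2T^2)\le T/2-1$ and $\log p\ge1$, so the left side is at least $T^2$. Thus $1\le4T^8m\hgt(\theta)$, and $m\le n/h(D)$ completes the proof.
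\end{proof}

\subsubsection*{Application to CM testing}
For a presentation of size $(n,\tau)$, a candidate $D$ can be discarded unless $h(D)\le\max(2^{\omega(D)},4T^8\tau)$. The candidates that survive have class polynomials of length at most $(n\tau)^{1+o(1)}$.

\subsection{A criterion for vanishing}\label{subsec:criterion}

Let $\alpha$ have a presentation of size $(n,\tau)$. Let $H=X^h+c_1X^{h-1}+\dots+c_h\in\Z[X]$ be irreducible, with $h\le n$ and $\|H\|\le2^\tau$. For $1\le k\le h$ put
\[
P_k=X^k+c_1X^{k-1}+\dots+c_k,\qquad Q_k=-(c_{k+1}X^{-1}+\dots+c_hX^{k-h}),
\]
so that $P_k-Q_k=X^{k-h}H$. For each $i$ let $y_{k,i}$ be either $P_k(\alpha_i)$ or $Q_k(\alpha_i)$, the latter being allowed only if $|\alpha_i|\ge1$. Define
\[
G_k(x)=\sum_{i=1}^ny_{k,i}\frac{f(x)}{x-\theta_i}.
\]

\begin{proposition}\label{prop:criterion}
If $H(\alpha)=0$, then $h\hgt_\infty(\alpha)\le\tau$, every $H(\alpha_i)$ is zero, and every $G_k$ lies in $\Z[x]$. Conversely, $H(\alpha)=0$ if the following conditions hold with $\eps=e^{-70\tau}$:
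\begin{enumerate}[(1)]
\item $h\hgt_\infty(\alpha)\le2\tau$;
\item $|H(\alpha_i)|\le\eps\max(1,|\alpha_i|)^h$ for all $i$;
\item for $k=1,2,4,\ldots\le h$, every coefficient of $G_k$ is within $\eps$ of a rational integer.
\end{enumerate}
\end{proposition}
\begin{proof}
If $H(\alpha)=0$, then $h\hgt(\alpha)=\log M(H)\le\tau$, and $G_k$ is the trace of $P_k(\alpha)f(x)/(x-\theta)$. The coefficients of $f(x)/(x-\theta)$ are algebraic integers by Gauss's lemma, even if $f$ is not monic. Hence $G_k\in\Z[x]$.

Now assume (1)--(3). We claim that for each $k$ in (3),
\begin{equation}\label{eq:gap}
k\hgt_0(\alpha)\le3\tau\qquad\text{or}\qquad k\hgt_0(\alpha)\ge65\tau .
\end{equation}
Let $\widehat G_k\in\Z[x]$ be the rounding of $G_k$, and put $w=P_k(\alpha)f'(\theta)-\widehat G_k(\theta)$. We have $G_k(\theta_i)=y_{k,i}f'(\theta_i)$ and $|P_k(\alpha_i)-y_{k,i}|\le|H(\alpha_i)|$. Therefore
\[
|w|_v\le\begin{cases}\eps e^{2\tau}\max(1,|\alpha|_v)^h\max(1,|\theta|_v)^n&\text{if $v$ is archimedean,}\\ \max(1,|\alpha|_v)^k\max(1,|\theta|_v)^n&\text{otherwise.}\end{cases}
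\]
If $w\ne0$, the product formula, (1) and \eqref{eq:heights} give $70\tau\le5\tau+k\hgt_0(\alpha)$.

Suppose $w=0$. Since $P_k$ is monic, $|P_k(\alpha)|_v=|\alpha|_v^k$ at every finite place with $|\alpha|_v>1$. So at all finite places
\[
|f'(\theta)|_v\max(1,|\alpha|_v)^k\le\max(1,|\theta|_v)^n .
\]
Summing logarithms and applying the product formula to $f'(\theta)$ gives $k\hgt_0(\alpha)\le n\hgt(\theta)+\log\|f'\|\le3\tau$. This proves \eqref{eq:gap}.

By \eqref{eq:heights}, the first alternative of \eqref{eq:gap} holds for $k=1$. If it holds for $k$, then $2k\hgt_0(\alpha)\le6\tau$, so it holds for $2k$, provided $2k\le h$. The last $k$ exceeds $h/2$, so $h\hgt_0(\alpha)\le6\tau$. If $H(\alpha)$ were nonzero, then (2) and the product formula would give $70\tau\le h\hgt(\alpha)\le8\tau$.
\end{proof}

\subsubsection*{Application to CM testing}
We use $P_k$ when $|\alpha_i|\le1+1/n$ and $Q_k$ when $|\alpha_i|\ge1$, taking either in the overlap. Then $|y_{k,i}|\le2^{\tau+2}$, and the whole test involves only $O(\log n)$ polynomials $G_k$, whose coefficients are needed to $O(\tau)$ bits.

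\section{Existing algorithms}\label{sec:old}

We recall the costs of earlier methods, following the survey in \cite[\S3]{CS}.

\subsection{Methods based on reduction}
Charles \cite{Charles} gives a Monte Carlo test based on supersingular reduction and a deterministic test based on Galois representations. Achter \cite{Achter} determines the CM field from many reductions, in $(h|H|)^{2+o(1)}$ time under the GRH. The two algorithms of \cite{CS} were described in the introduction. The second finds a candidate for $D$ from an ordinary reduction, and the search for a suitable prime is one source of its heuristic assumptions. Algorithm~\ref{alg:one} ends as that algorithm does, by checking the class number and comparing $H$ with $H_D$.

\subsection{Analytic methods}
The idea of reading $D$ from the dominant root is used by \textsc{Magma}'s function \texttt{CMtest}, which computes all real roots of $H$ to high precision \cite[\S3.1]{CS}. Lemma~\ref{lem:dominant} replaces that computation by a glance at one coefficient.

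Armitage \cite{Armitage} gives a deterministic test that inverts the $j$-function. It starts from an approximation to $j(E)$ whose number of correct bits is roughly the square of the degree times the logarithmic height. Its cost for Problem 1 is put at $(h^2|H|)^{1+o(1)}$ in \cite{CS}. For the inputs of Theorem~\ref{thm:curve}, the available bounds on degree and height make it ask for about $n^2\tau$ bits.

\section{Computing with conjugates}\label{sec:numerics}

This section is auxiliary. It shows that Proposition~\ref{prop:criterion} can be applied in almost linear time. ``To $O(b)$ bits'' means with absolute error at most $2^{-Cb}$, for any prescribed constant $C$. A \emph{soft test} of an inequality between positive quantities fails if the inequality is false, and succeeds if it holds with a factor of $2$ to spare. We use three known results, all deterministic.

\begin{enumerate}[(A)]
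\item Polynomials of degree at most $\nu$ and norm at most $2^b$ can be multiplied, or Fourier transformed, to $O(b)$ bits in $\tO(\nu b)$ time. They can be divided by a monic polynomial with zeros in the unit disc, or evaluated at $\nu$ points of bounded modulus, in $\tO(\nu(\nu+b))$ time \cite{Schonhage,Kirrinnis}.
\item A polynomial over $\F_p$ in $m$ variables, of degree less than $d$ in each, can be evaluated at $N$ points in $(d^m+N)^{1+o(1)}(dm\log p)^{O(1)}$ time, for large $d$. This is the theorem of Kedlaya and Umans \cite{KU}, in the form given in \cite{BGGKU}.
\item Let $P$ be monic of degree $\nu$ with zeros in the unit disc, and let $b\ge\nu\log_2(\nu+1)$. One can find $z_1,\dots,z_\nu$ with $\|P-\prod(z-z_k)\|\le2^{-b}\|P\|$ in $\tO(\nu b)$ time \cite[Theorem 2.1.1]{Pan}.\footnote{Feng and Nir \cite{FN} report that they could not verify parts of the running time analysis in \cite{Pan}. We use the theorem as published. Its time bound enters only the running time of Algorithm~\ref{alg:two}.}
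\end{enumerate}

Result (C) extends to any $R$ of degree at most $\nu=O(b)$ with $\|R\|\le2^{O(b)}$. A Fourier transform finds a point $w$ of the unit circle at which $|R|$ is at least half its maximum. By Bernstein's inequality, $y^\nu R(w+1/(8\nu y))$ has all its zeros in the unit disc. Factoring it, transforming back and rounding, we obtain in $\tO(\nu b)$ time a nonzero polynomial that approximates $R$ to $O(b)$ bits, together with its zeros, which are dyadic numbers of $O(b)$ bits.

\subsection{Remainders}

Suppose that $|\phi|\le1$ on the unit disc and that $\Gamma$ is monic with zeros in $|z|\le1/4$. Cauchy's formula for the quotient of $\phi$ by $\Gamma$ gives
\begin{equation}\label{eq:division}
|\phi(z)-(\phi\bmod\Gamma)(z)|\le2(4/3)^{\deg\Gamma}|\Gamma(z)|\qquad(|z|\le1/2).
\end{equation}
In particular, reduction modulo $\Gamma$ has operator norm $2^{O(\deg\Gamma)}$.

\begin{lemma}\label{lem:batch}
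Let $R\in\Z[x]$ have degree $O(n)$ and $\|R\|\le2^{O(\tau)}$, and let $b\ge\tau\ge\log_2(2n)$. Suppose we are given triples $(c,\rho,\Gamma)$, where $|c|+|\rho|\le1+b/n$ and $\Gamma$ is monic of positive degree $O(b)$ with zeros in $|z|\le1/4$. Suppose that $c$, $\rho$ and these zeros are given as dyadic numbers of $O(b)$ bits. If the degrees of the $\Gamma$ sum to $\nu$, then all the remainders $R(c+\rho z)\bmod\Gamma$ can be computed to $O(b)$ bits in $(n\tau+\nu b)^{1+o(1)}$ time.
\end{lemma}

Taking $\rho=0$ and $\Gamma=z$ evaluates $R$ at $c$.

\begin{proof}
Put $S=n\tau+\nu b$ and $d=2^{\lceil\sqrt{\log_2S}\rceil}$. Expand the coefficients of $R$ in binary, and then expand the exponents of $x$ and of $2$ in base $d$. This gives
\[
R(x)=\Psi(x,x^d,x^{d^2},\dots;2,2^d,2^{d^2},\dots).
\]
Here $\Psi$ has coefficients $0,\pm1$ and degree less than $d$ in each of $m=O(\sqrt{\log S})$ variables. We have $d^m=O(d^2n\tau)$ and $dm=S^{o(1)}$.

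For each triple, substitute $x=c+\rho z$ and compute the $m$ arguments modulo $\Gamma$ by repeated squaring, using (A). They have norm $2^{O(b)}$, and each squaring loses $O(b)$ bits. Since $\Psi$ has total degree less than $dm$, it suffices to know the arguments to $O(dmb)$ bits. It remains to evaluate $\Psi$ exactly at these approximations and to reduce the result modulo $\Gamma$ by (A).

Using binary expansions again, write each approximation as $\xi_k(2,\sqrt{-1},z)$, where $\xi_k\in\Z[t^{\pm1},u,z]$ has coefficients $0,\pm1$. The exponents of $\Psi(\xi_1,\dots,\xi_m)$ lie in a box with $(dm)^{O(1)}b\deg\Gamma$ points, and its coefficients are bounded by $S^{O(dm)}$. It can therefore be recovered, by interpolation and Chinese remaindering, from its values on a grid of that size modulo $O(dm)$ primes of size $S^{1+o(1)}$. For each prime, the values for all the triples are values of the single polynomial $\Psi$ at $\nu bS^{o(1)}$ points. One application of (B) computes them.
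\end{proof}

\subsection{Conjugates}

The covering by discs in the next proof is Moroz's hyperbolic covering \cite{Moroz}. His algorithm treats all roots at the precision required by the worst one, which is too slow for us. We use high precision only near the roots that need it.

\begin{proposition}\label{prop:conjugates}
Given a presentation of $\alpha$ of size $(n,\tau)$, all the pairs $(\theta_i,\alpha_i)$ can be computed to $O(\tau)$ bits in $(n\tau)^{1+o(1)}$ time.
\end{proposition}
\begin{proof}
We may assume $n\ge2$, so that $f(0)\ne0$. The numbers $f'(\theta)$ and $B(\theta)$ are nonzero and have height $O(\tau)$, so
\begin{equation}\label{eq:budget}
\sum_i\bigl|\log|f'(\theta_i)|\bigr|+\sum_i\bigl|\log|B(\theta_i)|\bigr|=O(n\tau).
\end{equation}
Steps 1--3 find the roots in the closed unit disc. The others are found in the same way from the reversed polynomial.

\smallskip
\emph{Step 1: covering the disc.}
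For $\ell=\tau,2\tau,4\tau,\dots$, a \emph{cell of level $\ell$} is a pair $(c,\rho)$ such that $\rho$ is an integral power of $2$ and
\[
c\in\tfrac{\rho}{16}\Z[\sqrt{-1}],\qquad|c|\le1,\qquad\rho\le1+\ell/n-|c|\le4\rho .
\]
Its \emph{core} is the disc $|x-c|\le\rho/8$. The cores of each level cover the closed unit disc. A point $x$ with $|x-c|\le\rho/4$ has $1+\ell/n-|x|\asymp\rho$, so it lies in $O(1)$ such discs of each level. Likewise, each core meets $O(1)$ cores of the next level.

To a cell we attach $\phi(z)=2^{-3\ell}f(c+\rho z)=\sum a_kz^k$. Then $|\phi|\le1$ on the unit disc, and $|\phi''|\le8$ on $|z|\le1/2$. To \emph{examine} the cell, compute its first $O(\min(n,\ell))$ coefficients $a_k$ by Lemma~\ref{lem:batch} and softly test $\sum|a_k|8^{-k}<2^{-4\ell}$. Call the cell \emph{flat} if the test succeeds. On the core of a flat cell we have $|f|<2^{-\ell}$. For a cell that is not flat, $\max_{|z|\le1/4}|\phi|\ge2^{-4\ell-2}$.

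We examine all cells of level $\tau$. At each later level we examine the cells whose cores meet the core of a flat cell of the previous level.

By Jensen's formula and $|f(0)|\ge1$, the mean of $\log^+(1/|f|)$ over any circle $|x|=t\le1$ is at most $\tau$. Put $\bar\rho=\min(\rho,1)$. The cores of the cells with a given $\rho$ meet the unit disc in sets of area $\gg\bar\rho^2$. These sets have bounded overlap and lie in an annulus of area $O(\bar\rho)$. So $O(\tau/(\ell\bar\rho))$ of these cells are flat. Summing over $\ell/4n\le\rho\le1+\ell/n$, we find that the number of cells examined at level $\ell$ is
\begin{equation}\label{eq:cells}
O\bigl(n\tau/(\ell\min(n,\ell))\bigr).
\end{equation}
The same bound holds at level $\tau$ by direct counting. The process thus stops after $O(\log 2n)$ levels, and the cores of the examined cells that are not flat cover the closed unit disc.

\smallskip
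\emph{Step 2: the zeros in one cell.}
Fix a cell of level $\ell$ that is not flat. By Jensen's formula, $\phi$ has $O(\ell)$ zeros in $|z|\le3/4$. If $P$ is the monic polynomial with these zeros, Harnack's inequality gives $|\phi/P|\ge2^{-O(\ell)}$ on $|z|\le1/2$. A continuum of diameter $\eta$ has capacity at least $\eta/4$. So on any continuum of diameter $\eta$ in $|z|\le1/2$,
\begin{equation}\label{eq:continuum}
\max|\phi|\ge(\eta/4)^{O(\ell)} .
\end{equation}

We work in rounds $k=0,1,2,\dots$. With $C$ a large absolute constant, round $k$ uses
\[
b=2^kC\ell,\qquad\eps=2^{-3b},\qquad r_k=\tfrac18+2^{-k-3},\qquad\eta_k=2^{-k-5},
\]
so that $r_{k+1}=r_k-2\eta_k$. Put
\[
Z_k=\{z:\ |z|\le r_k,\ |\phi(z)|\le2^{-3b},\ |\phi'(z)|\le2^{-b}\}.
\]
A \emph{component} will mean a connected component $\Omega$ of $\{|\phi|<\eps\}$ that meets $|z|\le1/4$. By \eqref{eq:continuum}, it has diameter at most $\eta_k$. Moreover,
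\begin{equation}\label{eq:derivative}
|\phi'(z)|\le\max\bigl(8\sqrt\eps,\ 2|\phi'(w)|\bigr)\qquad(z,w\in\Omega).
\end{equation}
Indeed, if $\lambda=|\phi'(z)|>8\sqrt\eps$, Taylor's formula gives $|\phi|\ge2\eps$ on the circle of radius $4\eps/\lambda$ about $z$. This circle therefore encloses $\Omega$, and inside it $|\phi'|\ge\lambda/2$.

Round $k$ starts from a monic $\Gamma_k$ with zeros in $|z|\le1/4$ such that
\begin{equation}\label{eq:invariant}
|\phi-(\phi\bmod\Gamma_k)|\le\eps^2/2\quad\text{at all points within $\eps$ of $Z_k$.}
\end{equation}
We take $\Gamma_0=z^{\min(n+1,7b)}$. Using Lemma~\ref{lem:batch} and (C), compute a factored polynomial $\psi$ that is within $\eps^2/2$ of $\phi\bmod\Gamma_k$ on the unit disc. Then $|\phi-\psi|\le\eps^2$ within $\eps$ of $Z_k$.

\emph{Select} those zeros $z$ of $\psi$ with $|z|\le r_k-\eta_k$ that pass soft tests of $|\phi(z)|<\eps$ and $|\phi'(z)|<2^{-b-1}$. Let $g$ be the monic polynomial with these zeros, counted with multiplicity. We claim that
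\begin{enumerate}[(i)]
\item $\deg g$ is at most the number of zeros of $\phi$ in $Z_k$;
\item $|g|\le4\eps$ on $Z_{k+1}$.
\end{enumerate}
A selected zero lies in a component $\Omega$, and $\overline\Omega\subseteq Z_k$ by \eqref{eq:derivative} and the bound on the diameter. On $\partial\Omega$ we have $|\phi-\psi|<\eps=|\phi|$, so $\phi$ and $\psi$ have equally many zeros in $\Omega$ by Rouch\'e's theorem. This proves (i).

For (ii), let $w\in Z_{k+1}$ and let $\Omega$ be its component. On $\overline\Omega$ we have $|z|\le r_k-\eta_k$, and $|\phi'|\le2^{-b-2}$ by \eqref{eq:derivative}. So $\overline\Omega\subseteq Z_k$. Every zero of $\psi$ in $\Omega$ has $|\phi|\le\eps^2$ and is therefore selected. Hence $g/\psi$ is holomorphic on $\overline\Omega$. On $\partial\Omega$ we have $|g|\le1$ and $|\psi|\ge\eps/2$. The maximum principle gives $|g(w)|\le(2/\eps)|\psi(w)|\le4\eps$, because $|\phi(w)|\le\eps^2$.

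If $g=1$, then $Z_{k+1}$ is empty by (ii), and we stop. Otherwise put $\Gamma_{k+1}=g^5$. By (i), its degree is $O(\ell)$, hence at most $b$. As $|g'|\le1$ on $|z|\le1/4$, we have $|g|\le5\eps$ within $\eps^2$ of $Z_{k+1}$. There \eqref{eq:division} bounds $|\phi-(\phi\bmod\Gamma_{k+1})|$ by $2(4/3)^b(5\eps)^5\le\eps^4/2$. This is \eqref{eq:invariant} for round $k+1$.

In each round we also \emph{accept} those zeros $z$ of $\psi$ with $|z|\le1/4$ that pass soft tests of
\[
|\phi'(z)|>2^{-2b-2}\qquad\text{and}\qquad|\phi(z)|<8\eps|\phi'(z)| .
\]
Since $|\phi''|\le8$, Newton's iteration from an accepted point converges quadratically to a zero of $\phi$, and no other zero lies within $2^{-2b-6}$ of that one.

Every zero $\zeta$ with $|\zeta|\le1/8$ is reached in this way. Take the first $k$ for which $|\phi'(\zeta)|>2^{-2b}$. If $k>0$, then $\zeta\in Z_0\cap\dots\cap Z_k$, so round $k$ takes place. We have $|\phi-\psi|\le\eps^2$ on the disc $|z-\zeta|\le\eps$; for $k=0$ this holds on all of $|z|\le1/2$. On the boundary of that disc, $|\phi|\ge2^{-2b}\eps-4\eps^2>\eps^2$. So $\psi$ has a zero in the disc, and this zero is accepted and leads to $\zeta$.

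\smallskip
\emph{Step 3: the cost.}
For each level and each round we treat all cells together. By Lemma~\ref{lem:batch} and (C), this costs $(n\tau)^{1+o(1)}$ provided that $b\sum\deg\Gamma_k=O(n\tau)$. For $k=0$ this follows from \eqref{eq:cells}.

For later rounds, note that $\rho\ge1/4n$. A zero of $\phi$ in $Z_k$ therefore corresponds to a root with $|f'(\theta_i)|\le2^{-b/2}$. By \eqref{eq:budget} there are $O(n\tau/b)$ such roots, and each occurs in $O(1)$ cells of the level. The required bound for round $k+1$ now follows from (i). It also shows that there are $O(\log 2n)$ rounds.

\smallskip
\emph{Step 4: refinement.}
All Newton steps are carried out in batches of comparable precision, using Lemma~\ref{lem:batch}. Refining each accepted point to $O(b)$ bits encloses a root of $f$ in a square, with $O(b)$-bit corners, whose threefold dilate contains no other root. For roots obtained from the reversed polynomial, inversion loses only $O(\tau)$ bits. Two such squares meet exactly when they contain the same root, so a plane sweep removes the duplicates.

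If $|\theta_i|\le1+1/n$, then $O(\tau+|\log|B(\theta_i)||)$ bits of $\theta_i$ determine $\alpha_i$ to $O(\tau)$ bits. We find the necessary precision by doubling, continuing Newton's iteration and evaluating $A$ and $B$ by Lemma~\ref{lem:batch}. If $|\theta_i|\ge1$, we do the same with $1/\theta_i$ and the reversed polynomials. By \eqref{eq:budget} and its analogue for the reversed polynomials, the precisions sum to $O(n\tau)$.
\end{proof}

\subsection{Testing for a root}

The following lemma is a transposed form of Moroz's multipoint evaluation \cite{Moroz}.

\begin{lemma}\label{lem:lagrange}
In the setting of Proposition~\ref{prop:conjugates}, suppose that the $\theta_i$ and numbers $|y_i|\le2^{O(\tau)}$ are available to $O(\tau)$ bits. Then $\sum_iy_if(x)/(x-\theta_i)$ can be computed to $O(\tau)$ bits in $\tO(n\tau)$ time.
\end{lemma}
\begin{proof}
Expand $1/(x-\theta_i)$ at $\infty$ if $|\theta_i|\le1+1/n$, and at $0$ if $|\theta_i|\ge1$. After two multiplications by $f$, the task is to compute power sums $s_k=\sum y_iz_i^k$ for $k\le n$, where $|z_i|\le1+1/n$.

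First let $\nu=O(\tau)$. The first $\nu$ power sums of $n'$ bounded points cost $\tO((n'+\nu)\tau)$: split the points into groups of $\nu$, and expand $\sum y_i/(1-z_it)$ for each group by a product tree and (A). This settles $k\le\min(n,\tau)$.

Now consider $K<k\le2K$, where $\tau\le K\le n$. Discard the points with $|z_i|^K<2^{-C\tau}$, for a large constant $C$. Put $q=\lceil K/\tau\rceil$, and write each remaining point as $z_i=\xi_i\exp(v_i\tau/K)$ with $\xi_i^q=1$ and $v_i=O(1)$. Then, to $O(\tau)$ bits,
\[
s_k=\sum_{r=0}^{O(\tau)}\frac{\tau^r}{r!}\Bigl(\frac kK\Bigr)^r\sum_{\xi^q=1}\xi^k\sum_{i:\,\xi_i=\xi}y_iv_i^r .
\]
The innermost sums cost $\tO((n+q\tau)\tau)$ by the first case. The middle sums are $O(\tau)$ Fourier transforms of length $q$. For each class of $k$ modulo $q$, it remains to evaluate a polynomial of degree $O(\tau)$ at $O(\tau)$ points $k/K$, which costs $\tO(\tau^2)$ by (A). As $q\tau=O(n)$, each of the $O(\log 2n)$ ranges costs $\tO(n\tau)$.
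\end{proof}

\begin{corollary}\label{cor:test}
For $\alpha$ and $H$ as in \S\ref{subsec:criterion}, one can decide deterministically whether $H(\alpha)=0$ in $(n\tau)^{1+o(1)}$ time.
\end{corollary}
\begin{proof}
Compute the $\theta_i$ and $\alpha_i$ by Proposition~\ref{prop:conjugates}. The numbers $y_{k,i}$, and $H(\alpha_i)$ or $H(\alpha_i)/\alpha_i^h$, are values of integer polynomials at $\alpha_i$ or $1/\alpha_i$, whichever has modulus at most $1+1/n$. Lemma~\ref{lem:batch} computes them, and Lemma~\ref{lem:lagrange} computes the $G_k$. Softly test conditions (1)--(3) of Proposition~\ref{prop:criterion}. By that proposition, all the tests succeed if and only if $H(\alpha)=0$.
\end{proof}

\section{Two new algorithms}\label{sec:new}

\begin{algorithm}\label{alg:one}
Given $H\in\Z[X]$ of degree $h\ge1$, return $D$ if $H=H_D$, and \false{} otherwise.
\end{algorithm}
\begin{enumerate}[\hspace{1em}1.]
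\item Let $t$ be the coefficient of $X^{h-1}$ in $H$.
\item For each $D\in\mathcal D(t)$:
\begin{enumerate}[a.]
\item Compute $h(D)$. If $h(D)\ne h$, go to the next $D$.
\item Compute $H_D$. If $H=H_D$, return $D$.
\end{enumerate}
\item Return \false.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
A discriminant is returned only after $H=H_D$ has been verified. If $H=H_D$, then $D\in\mathcal D(t)$ by Lemma~\ref{lem:dominant}, so $D$ is returned. There are $O(1)$ candidates, and each has $\sqrt{|D|}=O(|H|)$. By Lemma~\ref{lem:hcp}, step 2a costs $\tO(|H|)$. Step 2b is reached only if $h(D)=h$, so it costs $\tO(h|H|)$.
\end{proof}

\begin{remark}
Let $N$ be the actual bit length of $H$. By Theorem~\ref{thm:size}, Algorithm~\ref{alg:one} takes $\tO(N)$ time when $H$ is an HCP. That theorem and \eqref{eq:bmz} also provide a constant $c'>0$ such that every $H_D$ has length at least $c'h(D)\sqrt{|D|}$. Skipping the candidates with $N<c'h\sqrt{|D|}$ gives an algorithm that takes $\tO(N)$ time on all inputs, however unbalanced their coefficients. Our proof does not give a value for $c'$.
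\end{remark}

\begin{algorithm}\label{alg:two}
Given $E/F$ as in Theorem~\ref{thm:curve}, return $\End(E)$.
\end{algorithm}
\begin{enumerate}[\hspace{1em}1.]
\item Compute a presentation of $j=j(E)$, and let $(n,\tau)$ now denote its size.
\item Compute the conjugates of $j$ by Proposition~\ref{prop:conjugates}. Let $t$ be within $1$ of their largest modulus.
\item For each $D\in\mathcal D(t)$:
\begin{enumerate}[a.]
\item Compute $h(D)$. If $h(D)>n$ or $h(D)>\max(2^{\omega(D)},4T(n,D)^8\tau)$, go to the next $D$.
\item Compute $H_D$.
\item Decide whether $H_D(j)=0$ by Corollary~\ref{cor:test}, with $\tau$ increased if necessary so that $\|H_D\|\le2^\tau$. If so, return the order of discriminant $D$.
\end{enumerate}
\item Return $\Z$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
An order is returned only if $j$ is a root of its class polynomial, and then it is $\End(E)$. Conversely, suppose that $E$ has CM by the order of discriminant $D$. The conjugates of $j$ are the roots of $H_D$, so $D\in\mathcal D(t)$ by Lemma~\ref{lem:dominant}. We have $h(D)=[\Q(j):\Q]\le n$. By Proposition~\ref{prop:height} and \eqref{eq:heights}, step 3a does not discard $D$, and step 3c returns its order. So the algorithm is correct.

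Step 1 replaces $\tau$ by $O(\tau+\log n)$, which does not affect the claimed bound. Steps 1 and 2 take $(n\tau)^{1+o(1)}$ time. By \eqref{eq:heights} we have $\log^+|t|=O(n\tau)$, so each candidate has $\sqrt{|D|}=O(n\tau)$. Step 3a therefore takes $\tO(n\tau)$ time, by Lemma~\ref{lem:hcp} and trial division of $D$.

For these candidates $T^8$ and $2^{\omega(D)}$ are both $(n\tau)^{o(1)}$. A candidate that passes step 3a thus has $h(D)\le\tau(n\tau)^{o(1)}$. Siegel's theorem \cite{Siegel} and the class number formula for orders give $h(D)\ge|D|^{1/2-o(1)}$, so
\[
\sqrt{|D|}\le\tau(n\tau)^{o(1)} .
\]
Since also $h(D)\le n$, Lemma~\ref{lem:hcp} shows that step 3b takes $(n\tau)^{1+o(1)}$ time and that $\log\|H_D\|\le\tau(n\tau)^{o(1)}$. By Corollary~\ref{cor:test}, step 3c takes $(n\tau)^{1+o(1)}$ time as well.
\end{proof}

\begin{remark}
Algorithm~\ref{alg:two} contains no ineffective constant. Siegel's theorem is used only to bound its running time, and it makes the $o(1)$ in Theorem~\ref{thm:curve} ineffective. The recently announced exclusion of Landau--Siegel zeros \cite{OpenAI}, which we do not use, would make it effective. The bound in Theorem~\ref{thm:poly} is effective as it stands.
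\end{remark}

\begin{remark}
The exponent in Theorem~\ref{thm:curve} is optimal, but we do not know whether the factor $(n\tau)^{o(1)}$ can be replaced by a power of $\log(n\tau)$. The theorem concerns the geometric endomorphism ring. In the CM case all endomorphisms are defined over $F$ exactly when $\sqrt D\in F$, and we do not claim to decide this within the same time.
\end{remark}

\end{document}
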